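\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage[letterpaper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pde}{\left\{\begin{array}{rll}}{\end{array}\right.}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Rid}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[The Dirichlet Problem for Shallow Networks]{The Complexity of the Dirichlet Problem for Shallow Neural Networks in High Dimension}
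\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many neurons a ReLU network with one hidden layer needs to solve the Poisson equation with Barron data on the $d$-dimensional cube $Q$. For accuracy $\eps\leq d^{-3}$ and $L=\log(1/\eps)$, the answer is $(2+d/L)^{\Theta(L)}$ in $L^2$ and $H^1$, and $\exp(\Theta(\sqrt{dL}+L))$ in $L^\infty$, with universal constants. At accuracies polynomial in $1/d$, the cost is therefore subexponential in the dimension, but not polynomial. Two hidden layers achieve polynomial size. For $\eps\geq e^{-d}$, the lower bounds hold for single neuron boundary data, all continuous activation functions and unrestricted weights. The uniform lower bound follows from a maximum principle which involves no differential equation: Every sum $h$ of $e^{o(\sqrt d)}$ ridge functions has root mean square at most $(1+o(1))\max_{\partial Q}|h|$ on $Q$. As an application, we show that every algebraic convergence rate for shallow Deep Ritz solvers has a constant which is exponential in $d$.
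\end{abstract}

\maketitle

\section{Introduction}

Neural solvers for partial differential equations, such as the Deep Ritz method \cite{EY} and physics-informed neural networks \cite{RPK}, are attractive mainly in dimensions where meshes are unaffordable. A common justification is Barron's theorem \cite{Bar}, by which networks with one hidden layer approximate the functions in {\em Barron space} $\B$ at a dimension-independent rate. To apply it to a PDE, one needs to know that solutions inherit this property from the data, with constants that grow moderately in the dimension.

We settle this question for the model problem
\begin{equation}\label{eq poisson}
\begin{pde}
\Delta u&=\Delta U&\text{in }Q=(-1,1)^d\\ u&=g&\text{on }\partial Q
\end{pde}
\qquad\text{with }g,U\in\B.
\end{equation}
Wojtowytsch \cite{Woj} studied \eqref{eq poisson} on rectangles in the plane. He showed that the solution $u^*$ need not be a Barron function, but that it lies within distance $\eps$ of a Barron function of norm $O(|\log\eps|)$ with the exact boundary values, and he deduced an algebraic convergence rate for the Deep Ritz method. In two dimensions, the boundary condition is thus almost free, and there is little to gain from depth. We show that the situation is different for large $d$.

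All integral norms on $Q$ are taken with respect to the uniform probability measure. With $\sigma(z)=\max\{z,0\}$, let
\[
\Sigma_m=\Big\{\sum_{i=1}^m a_i\,\sigma(w_i\cdot x+b_i)\Big\}\quad\subseteq\quad \Rid_m=\Big\{\sum_{i=1}^m F_i(w_i\cdot x): F_i\in C^0(\R),\ w_i\in\R^d\Big\}.
\]
The class $\Rid_m$ of sums of ridge functions contains all shallow networks of width $m$, whatever their continuous activation functions and however large their weights. For a normed space $X$ of functions on $Q$, let $W_X(d,\eps)$ be the least $m$ with the following property: Whenever $\|g\|_\B+\|U\|_\B\leq1$, there is $h\in\Sigma_m$ with $\|h-u^*\|_X\leq\eps$. Throughout, $c,C,d_0$ denote positive universal constants, whose values may change from line to line.

\begin{theorem}[Complexity of the Dirichlet problem]\label{theorem main}
Let $d\geq d_0$, $0<\eps\leq d^{-3}$ and $L=\log(1/\eps)$.
\begin{enumerate}
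\item For $X=L^2(Q)$ and for $X=H^1(Q)$,
\[
\Big(2+\frac dL\Big)^{cL}\leq W_X(d,\eps)\leq\Big(2+\frac dL\Big)^{CL}.
\]
\item For $X=L^\infty(Q)$,
\[
\exp\big(c(\sqrt{dL}+L)\big)\leq W_X(d,\eps)\leq\exp\big(C(\sqrt{dL}+L)\big).
\]
\item If $\eps\geq e^{-d}$, both lower bounds remain true with $\Rid_m$ in place of $\Sigma_m$, and they hold for each of the two fixed problems
\begin{equation}\label{eq model problems}
\begin{pde}\Delta u&=0&\text{in }Q\\ u&=\sigma(x_d)&\text{on }\partial Q,\end{pde}
\qquad\qquad
\begin{pde}-\Delta u&=1&\text{in }Q\\ u&=0&\text{on }\partial Q.\end{pde}
\end{equation}
\end{enumerate}
\end{theorem}

For $\eps=d^{-3}$, for example, the required width is $d^{\Theta(\log d)}$ in the energy norm and $\exp(\Theta(\sqrt{d\log d}))$ in the uniform norm. The upper bounds show that shallow networks avoid exponential dependence on the dimension for all Barron data. The lower bounds exclude any estimate which is polynomial in $d$ and $1/\eps$, even for the simplest data. Accuracies polynomial in $1/d$ are the natural scale here: By the Poincar\'e inequality $\|u^*-g\|_{L^2(Q)}\leq d^{-1/2}$, so at coarser $L^2$-accuracy the equation can be ignored.

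The lower bound in $L^\infty$ uses almost nothing about the Laplacian. It rests on the fact that, in high dimension, a shallow network is controlled by its boundary values.

\begin{theorem}[Maximum principle for shallow networks]\label{theorem maximum}
Let $d\geq d_0$ and $m\leq e^{cd}$. Then every $h\in\Rid_m$ satisfies
\[
\|h\|_{L^2(Q)}\leq\exp\Big(C\,\frac{\log^2(md)}d\Big)\,\|h\|_{L^\infty(\partial Q)}.
\]
\end{theorem}

The factor tends to $1$ if $\log m=o(\sqrt d)$. The exponent cannot be improved in general, and an exponential bound on $m$ is necessary (Remark \ref{remark sharp}). Since $\Rid_m$ is invariant under affine maps, the theorem holds with the same constants on every parallelepiped. Once a shallow network fits the boundary data uniformly, it thus has almost no freedom left to satisfy an equation in the interior. This has the following consequences for neural solvers.

\begin{corollary}\label{corollary solvers}
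\begin{enumerate}
\item Let $u^*$ solve one of the problems \eqref{eq model problems} and let $\alpha>0$. If $h_m\in\Rid_m$ satisfy $\|h_m-u^*\|_{H^1(Q)}\leq K_d\,m^{-\alpha}$ for all $m$, then $K_d\geq e^{c_\alpha d}$ for $d\geq d_\alpha$, where $c_\alpha,d_\alpha>0$ depend only on $\alpha$.
\item Let $g,h\in\Rid_m$ with $\log m=o(\sqrt d)$ as $d\to\infty$. For every $u\in L^2(Q)$,
\[
\|h-u\|_{L^2(Q)}+(1+o(1))\,\|h-g\|_{L^\infty(\partial Q)}\geq\|g-u\|_{L^2(Q)}.
\]
\item If $d\geq d_0$ and $g,h\in\B$ agree on $\partial Q$, then $\|h-g\|_{L^2(Q)}\leq e^{-cd}\,\|h-g\|_\B$.
\end{enumerate}
\end{corollary}

By the first point, an a priori estimate like \cite[Theorem 2]{Woj} can only extend to high dimension with an exponential constant. In the second point, $u$ may solve any equation, linear or not, with boundary values $g$. Measured by the sum of the two errors, no network of this width is substantially better than $g$ itself. By the third point, approximations with exact boundary values as in \cite[Theorem 1(3)]{Woj} need exponentially large Barron norm to improve on $g$ by an amount polynomial in $1/d$.

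A single additional layer removes the obstruction to polynomial size.

\begin{theorem}[Two hidden layers]\label{theorem deep}
Let $d\geq d_0$, $\eps\in(0,1/2)$ and $\|g\|_\B+\|U\|_\B\leq1$. There is a ReLU network with two hidden layers and at most $(d/\eps)^C$ neurons which is $\eps$-close to $u^*$ in both $L^\infty(Q)$ and $H^1(Q)$.
\end{theorem}

Most dimension-explicit results for shallow networks concern the whole space \cite{EW,CLL,CLLZ,CHYZ}, or homogeneous boundary conditions on the cube and classes defined by Fourier or eigenfunction expansions \cite{LLW,MLLR}. In particular, Chen, Lu and Lu \cite{CLL} obtain the width $(d/\eps)^{C|\log\eps|}$ for equations with variable coefficients on $\R^d$. Theorem \ref{theorem main} shows that with a Dirichlet condition, quasi-polynomial growth is necessary already for the Laplacian. The failure of exact Barron regularity for boundary value problems was observed in \cite{EW,Woj}. Deep networks of polynomial size for the Dirichlet problem were constructed from the walk on spheres in \cite{GH,BCLPZ,KK}, on more general domains. What Theorem \ref{theorem deep} adds on the cube is the optimal depth, in both norms.

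Separations between one and two hidden layers go back to Eldan and Shamir \cite{ES}, who use a specially designed measure. Daniely \cite{Dan} and Bortolotto, Ganacim and Oliveira \cite{BGO} use natural measures, oscillating targets and bounds on the weights. See also \cite{VJOB}, and \cite{RW} for related phenomena in scientific machine learning. The closest predecessor of our $L^2$ lower bound is due to Safran, Reichman and Valiant \cite{SRV}. They show that shallow networks of width $d^\ell$ with exponentially bounded weights approximate $\max_jx_j$ on the cube with error at least $d^{-O(\ell)}$. Their proof uses the Fourier transform. Ours is a rank argument, and for this reason it needs no condition on the weights. We are not aware of an earlier form of Theorem \ref{theorem maximum}.

Section \ref{section review} collects the tools and names their sources. Theorems \ref{theorem main} and \ref{theorem maximum} are proved in Sections \ref{section main} and \ref{section maximum}, Corollary \ref{corollary solvers} in Section \ref{section application}, and Theorem \ref{theorem deep} in Section \ref{section deep}. Section \ref{section discussion} discusses the results and their limits. The appendix contains proofs of two known lemmas.

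\section{Review of tools and related concepts}\label{section review}

\subsection{Barron functions and Fourier measures}
We write $I=[-1,1]$, denote the uniform probability measure on $I$ by $\lambda$, and set
\[
\|f\|_*=\|f\|_{L^\infty(Q)}+\|\nabla f\|_{L^2(Q)}.
\]
This norm dominates those of $L^\infty(Q)$ and $H^1(Q)$. As in \cite{Woj}, $\|f\|_\B$ is the infimum of $\E[|a|\sqrt{|w|^2+b^2}]$ over all representations $f(x)=\E[a\,\sigma(w\cdot x+b)]$ on $\R^d$. Equivalently, it is the least total variation of a signed measure on the unit sphere of parameters $(w,b)$ which represents $f$. A crude form of the direct approximation theorem \cite{Bar,EMWW} suffices for us.

\begin{lemma}\label{lemma sampling}
If $\|f\|_\B\leq B$ and $\eps\in(0,1)$, there is $h\in\Sigma_m$ with $m\leq(2+dB/\eps)^C$ and $\|f-h\|_*\leq\eps$.
\end{lemma}

Let $e_\xi(x)=e^{i\xi\cdot x}$. We denote by $\|f\|_\A$ the infimum of $|\mu|(\R^d)$ over all complex measures $\mu$ with $f=\int e_\xi\d\mu(\xi)$ on $Q$. Unlike the Barron norm, this norm is submultiplicative.

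\subsection{Brownian motion in the cube}
Let $X_t$ be Brownian motion in $\R^d$ with generator $\Delta$. Given $t>0$, let $Z_j=1$ if the $j$-th coordinate has left $(-1,1)$ by time $t$ and $Z_j=0$ otherwise, and put $N_t=\sum_jZ_j$. The Dirichlet heat semigroup is
\begin{equation}\label{eq semigroup}
e^{t\Delta_D}f(x)=\E_x\big[f(X_t)\,1_{\{N_t=0\}}\big].
\end{equation}
It acts factor by factor on products of univariate functions. In particular $e^{t\Delta_D}1=\prod_js_t(x_j)$, where $s_t$ is the survival probability in one dimension. The function $s_t$ is even, and it is concave since $s_t''=\partial_ts_t\leq0$. Comparison with $e^{-t}\cos(x)/\cos(1)$ gives $s_t\leq2e^{-t}$. Moreover, $e^{t\Delta_D}f$ is the Gaussian convolution of the odd periodic extension of $f$, so its gradient is bounded by $t^{-1/2}\|f\|_{L^\infty}$. By the semigroup property,
\begin{equation}\label{eq decay}
\|e^{t\Delta_D}f\|_{L^\infty}\leq2e^{-t}\|f\|_{L^\infty},\qquad\|\nabla e^{t\Delta_D}f\|_{L^\infty}\leq C\,t^{-1/2}e^{-t/2}\|f\|_{L^\infty}.
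\end{equation}

\subsection{Polynomials and ranks}
Let $T_k$ be the $k$-th Chebyshev polynomial. If $q$ is a real polynomial of degree at most $k$ with $|q|\leq1$ on $I$, the inequalities of Chebyshev and Bernstein \cite{BE} state that
\begin{equation}\label{eq chebyshev}
|q(x)|\leq T_k(|x|)\quad\text{for }x\in\R\setminus I,\qquad|q(z)|\leq(1+\sqrt2)^k\quad\text{for }z\in\mathbb C,\ |z|\leq1.
\end{equation}
By the second inequality and Cauchy's estimate, the absolute values of the coefficients of $q$ sum to at most $(k+1)(1+\sqrt2)^k\leq5^k$.

Our upper bounds replace the indicator in \eqref{eq semigroup} by a polynomial in $N_t$. This is the approximate inclusion-exclusion of Linial and Nisan \cite{LN}. Polynomials like the following are known from \cite{KLS,BCWZ}, and the control of their coefficients in the $\pm1$ basis, which we also need, from Huang and Viola \cite{HV}.

\begin{lemma}\label{lemma polynomial}
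For integers $1\leq\ell\leq d$, there is a real polynomial $q$ of degree at most $5\sqrt{d\ell}$ with
\[
q(0)=1,\qquad q(1)=\dots=q(\ell)=0,\qquad|q|\leq1\text{ on }[0,d],\qquad|q|\leq e^{-\ell}\text{ on }[\ell,d].
\]
\end{lemma}

Our lower bounds use that all derivatives of a given order of a ridge function are multiples of each other. This is classical in the theory of ridge functions \cite{LP}, and it underlies the method of partial derivatives in algebraic complexity \cite{NW}. Two ideas from complexity theory enter the proof of Theorem \ref{theorem maximum}. One is that perturbed identity matrices have high rank \cite{Alon}. The other is the combination of a trace norm bound with polynomial extrapolation, as in Razborov's work on set disjointness \cite{Raz} (see also \cite{NS}).

\section{Proof of Theorem \ref{theorem main}: Complexity of the Dirichlet problem}\label{section main}

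We first reduce the upper bounds to the approximation of $e^{t\Delta_D}e_\xi$ by functions of small $\A$-norm, and then construct these functions. After that, we associate low rank matrices with shallow networks and derive the lower bound in $L^2$.

\subsection{Reduction to plane waves}
Fix a probability density $\rho\in C_c^\infty(-1,1)$. For $d\geq2$ and $0<r\leq1/d$, define
\[
Sv(x)=\int_Qv\big((1-r)x+ry\big)\prod_{j=1}^d\rho(y_j)\d y,\qquad x\in\overline Q.
\]
This mollification only uses the values of $v$ in $Q$.

\begin{lemma}\label{lemma smoothing}
Let $v$ be bounded and measurable on $Q$.
\begin{enumerate}
\item $\|Sv\|_{L^\infty}\leq\|v\|_{L^\infty}$, and the partial derivatives of $Sv$ of order $k\in\{1,2\}$ are bounded by $Cr^{-k}\|v\|_{L^\infty}$.
\item $\|Sv\|_{H^1}\leq C\sqrt d\,r^{-1}\|v\|_{L^2}$.
\item If $v\in W^{1,\infty}\cap H^2$, then $\|Sv-v\|_*\leq C\sqrt d\,r\,(\|\nabla v\|_{L^\infty}+\|D^2v\|_{L^2})$.
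\item If $v$ is real and $\|v\|_\A<\infty$, then $Sv$ agrees on $Q$ with a Barron function of norm at most $Cd^2r^{-2}\|v\|_\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,r]$ and $y\in Q$, the substitution $x\mapsto(1-s)x+sy$ increases $L^2(Q)$-norms at most by the factor $(1-s)^{-d/2}\leq2$. The first two claims follow by moving the derivatives onto $\rho$. For the third, note that $\nabla Sv=(1-r)S\nabla v$. Integrate the $s$-derivatives of $v((1-s)x+sy)$ and $\nabla v((1-s)x+sy)$ over $[0,r]$, and use $|x-y|\leq2\sqrt d$.

For the fourth claim, let $\hat\rho(s)=\int e^{isy}\rho(y)\d y$. Then $Se_\xi=\prod_j\hat\rho(r\xi_j)\,e_{(1-r)\xi}$ and
\[
(1+|\xi|^2)\prod_j|\hat\rho(r\xi_j)|\leq1+\sum_j\xi_j^2\,|\hat\rho(r\xi_j)|\leq Cdr^{-2}.
\]
Finally, Taylor's formula
\[
F(s)=F(0)+F'(0)s+\int_0^{\sqrt d}F''(b)\,\sigma(s-b)+F''(-b)\,\sigma(-s-b)\d b,\qquad|s|\leq\sqrt d,
\]
represents $\cos(\xi\cdot x+\theta)$ on $Q$ with Barron norm at most $Cd(1+|\xi|^2)$.
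\end{proof}

\begin{lemma}\label{lemma reduction}
Let $d\geq d_0$, $\eps\leq d^{-3}$, $r=\eps^6$ and $\|g\|_\B+\|U\|_\B\leq1$. There is a real function $f=\int e_\xi\d\mu(\xi)$ on $\R^d$ with $|\mu|(\R^d)\leq\eps^{-4}$ such that
\[
v=\int_0^\infty e^{t\Delta_D}f\d t\qquad\text{satisfies}\qquad\|u^*-g-Sv\|_*\leq\eps/4.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Hw$ be the harmonic function with the boundary values of $w$. By the maximum principle and Dirichlet's principle, $\|\mathcal Hw\|_*\leq\|w\|_*$. With $g_0=g-U$, we have $u^*=g+\mathcal Hg_0-g_0$. Let $\tilde g$ be the convolution of $g_0$ with the centered Gaussian of covariance $\delta^2\,\mathrm{Id}$, where $\delta=\eps^4$, and set $f=\Delta\tilde g$.

For $|w|=1$, the convolution turns $\sigma(w\cdot x+b)$ into $\sigma_\delta(w\cdot x+b)$, where $\sigma_\delta''$ is the Gaussian density of variance $\delta^2$. This density is the Fourier transform of a positive measure of mass $(2\pi)^{-1/2}\delta^{-1}$, which gives the bound on $\mu$. Furthermore $|\sigma_\delta-\sigma|\leq\delta$ and $\int_\R|\sigma_\delta'-\sigma'|^2\leq\delta$. Some coordinate of $w$ has modulus at least $d^{-1/2}$, so $w\cdot x$ has density at most $\sqrt d$ under $\lambda^{\otimes d}$. Hence $\|g_0-\tilde g\|_*\leq Cd^{1/4}\eps^2$.

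The function $v\in H_0^1(Q)$ solves $-\Delta v=f$, so $v=\mathcal H\tilde g-\tilde g$ and $\|u^*-g-v\|_*\leq Cd^{1/4}\eps^2$. By \eqref{eq decay}, $\|\nabla v\|_{L^\infty}\leq C\eps^{-4}$. Expansion in Dirichlet eigenfunctions gives $\|D^2v\|_{L^2}=\|f\|_{L^2}\leq\eps^{-4}$. Thus $\|Sv-v\|_*\leq C\sqrt d\,\eps^2$ by Lemma \ref{lemma smoothing}. Both errors are below $\eps/8$ for large $d$.
\end{proof}

\subsection{Inclusion-exclusion for the heat semigroup}
Each univariate factor of $e^{t\Delta_D}e_\xi$ turns out to have bounded $\A$-norm. Multiplying these bounds only gives $C^d$. The next lemma does much better at the price of a small error.

\begin{lemma}\label{lemma inclusion exclusion}
Let $t>0$ and $\ell\in\N$. For $X=L^2(Q)$ and for $X=L^\infty(Q)$, there is a real polynomial $q_t$ such that for all $\xi\in\R^d$, the function $E_{t,\xi}(x)=\E_x[e_\xi(X_t)\,q_t(N_t)]$ satisfies
\[
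\|E_{t,\xi}-e^{t\Delta_D}e_\xi\|_X\leq e^{-\ell},\qquad\|E_{t,\xi}\|_\A\leq K_X:=\begin{cases}(2+d/\ell)^{C\ell}&X=L^2(Q)\\ \exp(C\sqrt{d\ell})&X=L^\infty(Q).\end{cases}
\]
\end{lemma}

\begin{proof}
{\bf Step 1: One dimension.} Let $d=1$, let $\tau$ be the exit time from $(-1,1)$, and set $k_s^\pm(x)=\P_x(\tau\leq s,\,X_\tau=\pm1)$ for $s>0$. The function $k^-_s$ solves the heat equation and increases with $s$, so it is convex in $x$. It is non-negative with $k_s^-(-1)=1$ and $k_s^-(1)=0$. Therefore $y\mapsto k_s^-(|y|-1)$, extended by zero for $|y|>2$, is even, continuous, convex on $(0,\infty)$ and equal to $1$ at the origin. By P\'olya's criterion \cite[Chapter XV]{Fel}, a function with these properties which vanishes at infinity is the Fourier transform of a probability measure. Hence $\|k_s^-\|_\A\leq1$, and likewise $\|k_s^+\|_\A\leq1$.

The strong Markov property and an integration by parts give
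\[
\E_x\big[e^{i\xi X_t}Z_1\big]=\E_x\big[e^{i\xi X_\tau}e^{-\xi^2(t-\tau)}1_{\{\tau\leq t\}}\big]=\sum_\pm e^{\pm i\xi}\Big(k_t^\pm(x)-\int_0^t\xi^2e^{-\xi^2(t-s)}k_s^\pm(x)\d s\Big).
\]
This function has $\A$-norm at most $4$. The function $\E_x[e^{i\xi X_t}]=e^{-t\xi^2}e^{i\xi x}$ has $\A$-norm at most $1$. In $d$ dimensions the coordinates are independent. With $Y_j=1-2Z_j\in\{\pm1\}$, we obtain for every $A\subseteq\{1,\dots,d\}$ that
\begin{equation}\label{eq monomials}
\Big\|\E_\bullet\Big[e_\xi(X_t)\prod_{j\in A}Z_j\Big]\Big\|_\A\leq4^{|A|},\qquad\Big\|\E_\bullet\Big[e_\xi(X_t)\prod_{j\in A}Y_j\Big]\Big\|_\A\leq9^{|A|}.
\end{equation}

{\bf Step 2: Mean square approximation.} If $X_0$ is uniformly distributed in $Q$, then $N_t$ is binomial with parameters $d$ and $\pi_t=1-\int s_t\d\lambda$. By Jensen's inequality, the squared $L^2$-error is at most $\E|q_t(N_t)-1_{\{N_t=0\}}|^2$.

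If $d\pi_t\geq2\ell$, we take $q_t=0$, and this expectation is $(1-\pi_t)^d\leq e^{-2\ell}$. Otherwise we take $k=24\ell$ and $q_t(N)=\sum_{j=0}^k(-1)^j\binom Nj$. For integers $N\geq0$, we have $|q_t(N)|\leq2^N$, and $q_t(N)=1_{\{N=0\}}$ if $N\leq k$. So the expectation is at most
\[
\E\big[4^{N_t}1_{\{N_t>k\}}\big]\leq2^{-k}\,\E\big[8^{N_t}\big]=2^{-k}(1+7\pi_t)^d\leq2^{-24\ell}e^{14\ell}\leq e^{-2\ell}.
\]
Since $\binom{N_t}j=\sum_{|A|=j}\prod_{i\in A}Z_i$, the first bound in \eqref{eq monomials} yields
\[
\|E_{t,\xi}\|_\A\leq\sum_{j=0}^k\binom dj4^j\leq4^k\binom{d+k}k\leq\big(4e(1+d/k)\big)^k.
\]

{\bf Step 3: Uniform approximation.} Let $q_t=q$ be given by Lemma \ref{lemma polynomial} with $\min\{\ell,d\}$ in place of $\ell$, and let $k\leq5\sqrt{d\ell}$ be its degree. Then $|q(N_t)-1_{\{N_t=0\}}|\leq e^{-\ell}$ along every path. Write
\[
q(N_t)=\tilde q(\overline Y),\qquad\overline Y=\frac1d\sum_jY_j=1-\frac{2N_t}d.
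\]
As $|\tilde q|\leq1$ on $I$, the coefficients of $\tilde q$ have absolute sum at most $5^k$. As $Y_j^2=1$, each power $\overline Y{}^n$ with $n\leq k$ is an average of products $\prod_{j\in A}Y_j$ with $|A|\leq k$. The second bound in \eqref{eq monomials} gives $\|E_{t,\xi}\|_\A\leq45^k$.
\end{proof}

\subsection{Ridge functions and low rank matrices}
Let $J$ be a finite set. For $i,j\in J$, let $\varphi_i\in L^1(\R)$ vanish outside $I$, and let $P_j$ be a real polynomial of degree at most two. We call these objects a {\em test system} if all distributions
\[
\mu_{ij}=P_j(\partial)\,\varphi_i
\]
are finite signed measures. Derivatives are taken on the whole line, so $\mu_{ij}$ may have atoms at $\pm1$. For $f\in C^0(\overline Q)$, define the matrix
\[
M(f)_{\alpha\beta}=\int f\d\big(\mu_{\alpha_1\beta_1}\otimes\dots\otimes\mu_{\alpha_d\beta_d}\big),\qquad\alpha,\beta\in J^d.
\]
If $J=\{0,1\}$, we denote by $M_k(f)$ the submatrix whose row and column indices contain exactly $k$ ones.

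\begin{lemma}\label{lemma rank}
Let $h\in\Rid_m$.
\begin{enumerate}
\item $\rank M(h^n)\leq(3md)^n$ for all $n\in\N$.
\item Suppose that $J=\{0,1\}$, $P_0=1$ and $P_1(\zeta)$ is a multiple of $\zeta$. Then $\rank M_k(h+a)\leq m$ for all $k\geq1$ and $a\in\R$.
\item Let $\nu$ be a probability measure on $I$ such that
\begin{equation}\label{eq bessel}
\sum_{i,j\in J}\Big|\int f\d\mu_{ij}\Big|^2\leq\int f^2\d\nu\qquad\forall\ f\in C^0(I).
\end{equation}
Then the Frobenius norm satisfies $\|M(f)\|_F^2\leq\int f^2\d\nu^{\otimes d}$ for all $f\in C^0(\overline Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x)=F(Ax)$ with $A\in\R^{n\times d}$ and $F\in C^\infty(\R^n)$. Put $P_\beta(\xi)=\prod_lP_{\beta_l}(\xi_l)$. By the definition of distributional derivatives,
\[
M(f)_{\alpha\beta}=\int_{\R^d}\big(P_\beta(-A^T\nabla)F\big)(Ax)\prod_{l=1}^d\varphi_{\alpha_l}(x_l)\d x.
\]
So the column with index $\beta$ is the image of the polynomial $\zeta\mapsto P_\beta(-A^T\zeta)$ under a linear map which does not depend on $\beta$. These polynomials have $n$ variables and degree at most $2d$. Hence $\rank M(f)\leq(2d+1)^n\leq(3d)^n$. In the setting of the second claim and for $n=1$, the polynomials which occur in $M_k$ are all multiples of $\zeta^k$. Thus $\rank M_k(f)\leq1$, and $M_k$ vanishes on constants.

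Rank bounds persist under limits, so both statements extend to continuous $F$. Since $h^n$ is a sum of $m^n$ functions of the form $F(Ax)$, the first two claims follow. Condition \eqref{eq bessel} says that $f\mapsto(\int f\d\mu_{ij})_{i,j}$ extends to a contraction $L^2(\nu)\to\R^{J\times J}$. The map $M$ is its $d$-th tensor power, and tensor products of contractions between Hilbert spaces are contractions.
\end{proof}

\subsection{The lower bound in mean square}
We now choose a test system for which the matrix of the solution is a multiple of the identity. Such a matrix is far from all matrices of low rank.

\begin{lemma}\label{lemma lower bound}
There are universal constants $c_0,C_0>0$ with the following property. Let $u^*$ solve one of the problems \eqref{eq model problems}, let $1\leq k\leq c_0d$ be an integer and $m\leq\frac12\big(\frac d{2k}\big)^k$. Then
\[
\|u^*-h\|_{L^2(Q)}\geq d^{-2}e^{-C_0k}\qquad\forall\ h\in\Rid_m.
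\]
\end{lemma}

\begin{proof}
{\bf Step 1: A common form.} For $\kappa\geq0$, the solution in $H_0^1((-1,1)^n)$ of $-\Delta V+\kappa V=1$ is
\[
V_\kappa(y)=\int_0^\infty e^{-\kappa t}\prod_{j=1}^ns_t(y_j)\d t.
\]
The second problem in \eqref{eq model problems} has the solution $V_0$ with $n=d$. For the first problem, let $n=d-1$ and
\[
\Pi f(y)=\int_{-1}^1f(y,s)\cos(\pi s/2)\d s.
\]
The function $v=u^*-\sigma(x_d)\in H_0^1(Q)$ satisfies $\int_Q\nabla v\cdot\nabla\phi\d x=\int\phi(y,0)\d y$ for all $\phi\in H_0^1(Q)$. Testing with $\phi=\zeta(y)\cos(\pi x_d/2)$ shows that $\Pi v=V_{\pi^2/4}$. The operator $\Pi$ has $L^2$-norm at most $\sqrt2$, maps ridge functions to ridge functions, and maps $\sigma(x_d)$ to a constant. In both cases, it therefore suffices to prove in dimension $n$ that
\begin{equation}\label{eq goal}
\|V_\kappa-h-a\|_{L^2}\geq n^{-2}e^{-Ck}\qquad\text{for }\kappa\in[0,\pi^2/4],\quad a\in\R,\quad h\in\Rid_m,\quad m\leq\frac12\binom nk.
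\end{equation}
Here we used that $\binom nk\geq(n/k)^k\geq(d/2k)^k$.

{\bf Step 2: The test system.} Let $\delta=k/n$, which is small if $c_0$ is small. On $I$, define
\[
\chi(x)=\min\Big\{1,\frac{1-|x|}\delta\Big\},\qquad\psi(x)=\frac{\operatorname{sign}(x)}{\sqrt{2\delta}}\ \sigma\Big(1-\Big|\frac{1-|x|}\delta-2\Big|\Big).
\]
Both functions vanish at $\pm1$. We take $\varphi_0=\chi/2$, $\varphi_1=\psi/2$, $P_0=1$ and $P_1(\zeta)=\delta\zeta$. The measures $\mu_{00},\mu_{01},\mu_{10},\mu_{11}$ then have the $\lambda$-densities
\[
\chi,\qquad\delta\chi',\qquad\psi,\qquad\delta\psi'.
\]
Each has norm at most $1$ in $L^2(\lambda)$. They are also pairwise orthogonal: The functions $\chi,\psi'$ are even and $\chi',\psi$ are odd, and $\chi\equiv1$ on the support $\{\delta\leq1-|x|\leq3\delta\}$ of $\psi$. Bessel's inequality gives \eqref{eq bessel} with $\nu=\lambda$.

{\bf Step 3: The matrix of the solution.} Since $s_t$ is even, $\int s_t\d\mu_{01}=\int s_t\d\mu_{10}=0$. Hence $M_k(V_\kappa)=\theta\,\mathrm{Id}$, where
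\[
\theta=\int_0^\infty e^{-\kappa t}\,a_t^{\,n-k}\,b_t^{\,k}\d t,\qquad a_t=\int s_t\chi\d\lambda,\qquad b_t=-\delta\int s_t'\psi\d\lambda.
\]
Both $a_t$ and $b_t$ are non-negative, the latter because $s_t$ is even and concave. We may thus restrict the integral to $t\in[\delta^2,2\delta^2]$.

For such $t$, the bound $1-s_t(x)\leq2\exp(-(1-|x|)^2/4t)$ gives $a_t\geq e^{-C\delta}$. With the heat kernel $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, odd reflection yields
\[
-s_t'(x)=2\sum_{l\in\mathbb Z}\big(\Gamma_t(x-1-4l)-\Gamma_t(x+1-4l)\big).
\]
If $\delta\leq1-x\leq3\delta$, then $\Gamma_t(x-1)\geq c/\delta$, while all other terms together are $O(\delta^{-1}e^{-1/(8\delta^2)})$. So $|s_t'|\geq c/\delta$ on the support of $\psi$ for small $\delta$. Since $\int|\psi|\d\lambda=\sqrt{\delta/2}$, we find that $b_t\geq c\sqrt\delta$ and
\[
\theta\geq c\,\delta^2e^{-C\delta n}(c\sqrt\delta)^k\geq n^{-2}e^{-Ck}\,\delta^{k/2}.
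\]

{\bf Step 4: Comparison of ranks.} By Lemma \ref{lemma rank}, the kernel of $M_k(h+a)$ has dimension at least $\binom nk-m\geq\frac12\binom nk\geq\frac12\delta^{-k}$. On this kernel, $M_k(V_\kappa-h-a)$ acts as multiplication by $\theta$. Using Lemma \ref{lemma rank} again,
\[
\|V_\kappa-h-a\|_{L^2}^2\geq\|M_k(V_\kappa-h-a)\|_F^2\geq\tfrac12\,\delta^{-k}\theta^2,
\]
which proves \eqref{eq goal}.
\end{proof}

The last lower bound below uses Theorem \ref{theorem maximum}. Its proof in Section \ref{section maximum} requires nothing from the present section except Lemma \ref{lemma rank}.

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf Upper bounds.} Take $f,\mu,v$ and $r=\eps^6$ from Lemma \ref{lemma reduction}. Apply Lemma \ref{lemma inclusion exclusion} with $\ell=\lceil20L\rceil$ and $X\in\{L^2,L^\infty\}$, and set
\[
\tilde v(x)=\int_0^\ell\E_x\big[f(X_t)\,q_t(N_t)\big]\d t=\int_0^\ell\int E_{t,\xi}(x)\d\mu(\xi)\d t.
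\]
This function is real. The representing measures constructed in Lemma \ref{lemma inclusion exclusion} depend measurably on $(t,\xi)$. With \eqref{eq decay}, we obtain
\[
\|\tilde v\|_\A\leq\ell\,\eps^{-4}K_X,\qquad\|v-\tilde v\|_X\leq(\ell+2)\,e^{-\ell}\eps^{-4}\leq\eps^{15}.
\]
By Lemma \ref{lemma smoothing}, $S(v-\tilde v)$ has norm at most $\eps/4$, in $H^1$ if $X=L^2$ and in $L^\infty$ if $X=L^\infty$. So $g+S\tilde v$ is $\eps/2$-close to $u^*$ in the respective norm. By the same lemma, it agrees on $Q$ with a Barron function of norm at most $\eps^{-C}K_X$. Lemma \ref{lemma sampling} gives a network of width $(K_X/\eps)^C$ with error at most $\eps$, as claimed.

{\bf Lower bounds for $L>d$.} In this range, both bounds amount to $W_X\geq e^{cL}$. The function $G(x)=2\int_0^1\sigma(x_1-b)+\sigma(-x_1-b)\d b$ has Barron norm at most $6$ and equals $x_1^2$ on $Q$. For $g=U=G/12$, the solution is $x_1^2/12$. On every line parallel to the first axis, $h\in\Sigma_m$ is piecewise linear with at most $m+1$ pieces. Hence $\|h-u^*\|_{L^2}\geq c\,m^{-2}$, and the claim follows.

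{\bf Lower bound in $L^2$ and $H^1$ for $L\leq d$.} Let $u^*$ solve one of the problems \eqref{eq model problems}. Note that the first has data of norm at most $1$, so it provides lower bounds for $W_X$. Set $\gamma=\min\{c_0,1/6,1/(4C_0)\}$ and $k=\lfloor\gamma L\rfloor$. Since $L\geq3\log d$, we have $k\geq\gamma L/2\geq1$ for large $d$, and $d^{-2}e^{-C_0k}\geq\eps^{2/3+1/4}>\eps$. By Lemma \ref{lemma lower bound}, accuracy $\eps$ in $\Rid_m$ requires
\[
m>\frac12\Big(\frac d{2k}\Big)^k\geq\frac12\Big(\frac{3d}L\Big)^{\gamma L/2}\geq\Big(2+\frac dL\Big)^{cL}.
\]

{\bf Lower bound in $L^\infty$ for $L\leq d$.} Let $u^*$ be as before, with boundary datum $g\in\Rid_1$, and let $h\in\Rid_m$ satisfy $\|h-u^*\|_{L^\infty}\leq\eps$. The solution is continuous on $\overline Q$. Lemma \ref{lemma lower bound} with $k=1$ gives $\|u^*-g\|_{L^2}\geq cd^{-2}$. For large $d$, the function $h-g\in\Rid_{m+1}$ therefore satisfies
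\begin{equation}\label{eq ratio}
\|h-g\|_{L^\infty(\partial Q)}\leq\eps,\qquad\|h-g\|_{L^2(Q)}\geq cd^{-2}-\eps\geq\eps^{3/4}.
\end{equation}
By Theorem \ref{theorem maximum}, either $m+1>e^{cd}$ or $C\log^2((m+1)d)\geq dL/4$. In both cases $\log m\geq c\sqrt{dL}$.
\end{proof}

\section{Proof of Theorem \ref{theorem maximum}: A maximum principle for shallow networks}\label{section maximum}

We interpolate between the interior and the boundary by the measures
\[
\nu_p=(1-p)\,\lambda+p\,\nu_1,\qquad\nu_1=\tfrac12(\delta_{-1}+\delta_1).
\]
For $p\in[0,1]$, the probability measure $\nu_p^{\otimes d}$ is the sum of $(1-p)^d\lambda^{\otimes d}$ and a positive measure on $\partial Q$. If $h$ is larger inside than on the boundary, then $\int h^2\d\nu_p^{\otimes d}$ must drop on the scale $p\sim1/d$. We will show that this polynomial in $p$ is bounded by a power of $md$ on a complex disk of fixed radius, which prevents a rapid drop. The main ingredient is a test system which realizes $\nu_p$ for complex $p$.

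\begin{lemma}\label{lemma test system}
There are a universal $p_0\in(0,1/4]$ and a test system with $J=\{0,1,2\}$ such that \eqref{eq bessel} holds for $\nu=\nu_{p_0}$, and such that for every $p\in\mathbb C$ with $|p|\leq p_0$,
\[
\nu_p=\mu_{00}+z\,(\mu_{11}+\mu_{22})\qquad\text{for some }z\in\mathbb C\text{ with }|z|\leq1.
\]
\end{lemma}

\begin{proof}
Let $b\in(0,1]$ be chosen below, and set $p_0=b^4/4$ and $a=b\sqrt{p_0}$. By the intermediate value theorem, there is $\omega\in(3\pi/4,\pi)$ with $(1-p_0)\sin\omega+p_0\,\omega\cos\omega=0$. For $x\in I$, define
\begin{align*}
\varphi_0(x)&=\frac{1-p_0}2\Big(1-\frac{\cos\omega x}{\cos\omega}\Big),&P_0(\zeta)&=1+\omega^{-2}\zeta^2,\\
\varphi_1(x)&=-\frac{a\pi}6\sin\pi x,&P_1(\zeta)&=b\,\zeta,\\
\varphi_2(x)&=a\Big(\frac{1-x^2}4-\frac{1+\cos\pi x}6\Big),&P_2(\zeta)&=b\,\zeta^2.
\end{align*}
The $\varphi_i$ are smooth on $I$ and vanish at $\pm1$. So each $\mu_{ij}$ consists of a bounded density on $I$ and atoms at $\pm1$.

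{\bf Step 1: Diagonal entries.} The density of $\mu_{00}$ is $(1-p_0)/2$. Its atoms come from the jumps of $\varphi_0'$ and have mass $-(1-p_0)\tan(\omega)/(2\omega)=p_0/2$ each. Thus $\mu_{00}=\nu_{p_0}=\nu$. In $\varphi_1'+\varphi_2''$, the trigonometric terms cancel, so
\[
\mu_{11}+\mu_{22}=ab\,\Big(\frac{1-x^2}4\,1_I\Big)''=ab\,(\nu_1-\lambda).
\]
Since $ab=2p_0$, the representation of $\nu_p$ holds with $z=(p-p_0)/(2p_0)$.

{\bf Step 2: The Bessel inequality.} For $(i,j)\neq(0,0)$, the measure $\mu_{ij}$ has total mass zero, because derivatives do and because $\int\varphi_1=\int\varphi_2=0$. Let $n_{ij}$ be the $L^2(\nu)$-norm of its density with respect to $\nu$. The measures $\mu_{01}=b\varphi_0'$ and $\mu_{02}=b\omega^2(\nu-\varphi_0)$ have $\nu$-densities bounded by $Cb$, so $n_{01},n_{02}\leq Cb$. For $i\geq1$, the Lebesgue density and the atoms of $\mu_{ij}$ are bounded by $Ca$, so $n_{ij}\leq Ca/\sqrt{p_0}=Cb$. These constants do not depend on $b$. We fix $b$ such that $\sum_{(i,j)\neq(0,0)}n_{ij}^2\leq1$. With $\bar f=\int f\d\nu$, we conclude that
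\[
\sum_{i,j}\Big|\int f\d\mu_{ij}\Big|^2\leq\bar f^2+\int(f-\bar f)^2\d\nu=\int f^2\d\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem maximum}]
By scaling, it suffices to bound $\|h\|_{L^2(Q)}$ when $|h|\leq1$ on $\partial Q$. Write $R=3md$.

{\bf Step 1: A crude maximum principle.} We first use the test system with $\varphi_0=\frac121_I$, $\varphi_1=\frac x21_I$, $P_0=1$ and $P_1(\zeta)=\zeta$. Its entries are
\[
\mu_{00}=\lambda,\qquad\mu_{01}=\tfrac12(\delta_{-1}-\delta_1),\qquad\mu_{10}=x\lambda,\qquad\mu_{11}=\lambda-\nu_1.
\]
Let $k$ be the least integer with $2^k>R^4$. Since $m\leq e^{cd}$ and $d\geq d_0$, we have $k\leq d/2$, and hence $\binom dk\geq2^k\geq R^4+1$.

Consider indices $\alpha,\beta$ with exactly $k$ ones. If $\alpha\neq\beta$, the corresponding product measure contains a factor $\mu_{01}$, so it is supported on $\partial Q$. If $\alpha=\beta$, it is the sum of $\lambda^{\otimes d}$ and a measure on $\partial Q$. In both cases, the boundary part has total variation at most $2^k\leq2R^4$. Therefore
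\[
M_k(h^4)=\Big(\int h^4\d\lambda^{\otimes d}\Big)\mathrm{Id}+D,\qquad|D_{\alpha\beta}|\leq2R^4.
\]
By Lemma \ref{lemma rank}, a principal submatrix of $M_k(h^4)$ of size $R^4+1$ is singular. So $-\int h^4\d\lambda^{\otimes d}$ is an eigenvalue of the same submatrix of $D$, and
\begin{equation}\label{eq crude}
\int h^4\d\lambda^{\otimes d}\leq2R^4(R^4+1)\leq4R^8.
\end{equation}

{\bf Step 2: A bound in the complex plane.} Define the real polynomial $G(p)=\int h^2\d\nu_p^{\otimes d}$. Now let $M$ refer to the test system of Lemma \ref{lemma test system}. For complex $|p|\leq p_0$, expanding the tensor power gives
\[
G(p)=\sum_{\alpha\in J^d}z^{\#\{l\,:\,\alpha_l\neq0\}}\,M(h^2)_{\alpha\alpha}.
\]
The sum of the absolute diagonal entries of a matrix is at most its trace norm, which is at most $\sqrt{\rank}$ times its Frobenius norm. By Lemma \ref{lemma rank} and \eqref{eq crude},
\begin{equation}\label{eq disk}
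|G(p)|\leq R\,\Big(\int h^4\d\nu_{p_0}^{\otimes d}\Big)^{1/2}\leq R\,(4R^8+1)^{1/2}\leq R^6\qquad\forall\ |p|\leq p_0.
\end{equation}

{\bf Step 3: Extrapolation.} Set
\[
p_1=\frac{p_0}4,\qquad n=\lceil7\log R\rceil,\qquad y=\frac{3n}{\sqrt{p_1d}},\qquad s=2+4y^2.
\]
If $c$ is small and $d_0$ is large, then $w:=\sqrt{s/(p_1d)}\leq1/2$. Let $G_n$ be the Taylor polynomial of $G$ of degree $n$ at the origin. By \eqref{eq disk} and Cauchy's estimate,
\[
|G-G_n|\leq4^{-n}R^6\leq1/d\leq y^2\qquad\text{on }[0,p_1].
\]
We need to bound $\Lambda:=\|h\|_{L^2(Q)}^2=G_n(0)$ and may assume that $\Lambda\geq1$. For $p\in[0,1]$, the boundary condition gives $0\leq G(p)\leq1+(1-p)^d(\Lambda-1)$. Hence
\[
|G_n(p)|\leq1+y^2+e^{-s}(\Lambda-1)\qquad\forall\ p\in[s/d,\,p_1].
\]
Chebyshev's inequality \eqref{eq chebyshev}, rescaled to this interval, shows that $\Lambda\leq A\,(1+y^2+e^{-s}(\Lambda-1))$ with
\[
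A=T_n\Big(\frac{1+w^2}{1-w^2}\Big)=\cosh\Big(n\log\frac{1+w}{1-w}\Big)\leq\cosh(3nw)=\cosh(y\sqrt s).
\]
Since $y\leq\sqrt s/2$, we have $Ae^{-s}\leq e^{-s/2}\leq1/2$, and thus $\Lambda\leq2A(1+y^2)-1$. Distinguishing $y\leq1$ and $y\geq1$, we also find that $\log A\leq\min\{y^2s/2,\,y\sqrt s\}\leq3y^2$. Altogether,
\[
\Lambda\leq2e^{4y^2}-1\leq e^{8y^2}\leq\exp\Big(C\,\frac{\log^2(md)}d\Big).\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]\label{remark sharp}
Let $3\log d\leq L\leq d$. By the upper bound in Theorem \ref{theorem main} and \eqref{eq ratio}, there is a ReLU network of width $\exp(C\sqrt{dL})$ whose $L^2(Q)$-norm is at least $e^{L/4}$ times its maximum modulus on $\partial Q$. The optimal factor in Theorem \ref{theorem maximum} is therefore $\exp(\Theta(\log^2(m)/d))$ for $C\sqrt{d\log d}\leq\log m\leq cd$. The function $\prod_j\cos(\pi x_j/2)$ is a sum of $2^{d-1}$ ridge functions and vanishes on $\partial Q$, so no maximum principle holds for $m\geq2^{d-1}$.
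\end{remark}

\section{Application: Limits of a priori estimates for shallow solvers}\label{section application}

The output of a shallow solver lies in $\Rid_m$, whatever loss function, penalty, quadrature rule and optimizer are used. So the lower bounds apply to the Deep Ritz method and to physics-informed networks alike.

\begin{proof}[Proof of Corollary \ref{corollary solvers}]
{\bf First claim.} Choose $\gamma\in(0,c_0]$ with $(2\gamma)^{-\alpha}\geq e^{C_0+1}$. Let $k=\lfloor\gamma d\rfloor$ and $m=\lfloor\frac12(d/2k)^k\rfloor$. For large $d$, Lemma \ref{lemma lower bound} gives
\[
K_d\geq m^\alpha d^{-2}e^{-C_0k}\geq4^{-\alpha}(2\gamma)^{-\alpha k}d^{-2}e^{-C_0k}\geq4^{-\alpha}d^{-2}e^k\geq e^{\gamma d/2}.
\]

{\bf Second claim.} Apply Theorem \ref{theorem maximum} to $h-g\in\Rid_{2m}$ and use the triangle inequality.

{\bf Third claim.} Let $f=h-g$ and assume that $\|f\|_\B=1$. For a small universal $\gamma>0$, apply Lemma \ref{lemma sampling} with $\eps=e^{-\gamma d}$. For large $d$, we obtain $f_m\in\Sigma_m$ with $\log(md)\leq C\gamma d$ and $\|f-f_m\|_{L^\infty(Q)}\leq\eps$. In particular $|f_m|\leq\eps$ on $\partial Q$. By Theorem \ref{theorem maximum},
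\[
\|f\|_{L^2(Q)}\leq e^{-\gamma d}\big(1+e^{C\gamma^2d}\big),
\]
which is at most $e^{-\gamma d/4}$ if $C\gamma\leq1/2$ and $d$ is large.
\end{proof}

\section{Proof of Theorem \ref{theorem deep}: Two hidden layers}\label{section deep}

Up to a Barron function, the solution is close to a mixture of products of univariate functions. A similar structure is exploited by tensor methods \cite{DDGS}. Two hidden layers can evaluate such a product as the exponential of a sum.

\begin{proof}[Proof of Theorem \ref{theorem deep}]
Replacing $\eps$ by $\min\{\eps,d^{-3}\}$, we may assume that $\eps\leq d^{-3}$. We call a quantity {\em polynomial} if it is at most $\eps^{-C}$. Every tolerance below is a power of $\eps$ with a universal exponent, chosen after the polynomial quantities by which it is multiplied.

Take $v,\mu$ and $r$ from Lemma \ref{lemma reduction}. Lemma \ref{lemma sampling} approximates $g$ by a shallow network, whose output passes through a second layer by the identity $z=\sigma(z)-\sigma(-z)$. It remains to approximate $Sv$, which we do in $W^{1,\infty}(Q)$.

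{\bf Step 1: Sampling.} By \eqref{eq decay} and Lemma \ref{lemma smoothing}, times $t>20L$ contribute at most $\eps^2$ to $Sv$ in $W^{1,\infty}$. The remaining integral over $t$ and $\xi$ is a polynomial multiple of the expectation of a random function
\begin{equation}\label{eq product}
\Re\Big(e^{i\theta}\prod_{j=1}^dF_j(x_j)\Big),\qquad|F_j|\leq1,\qquad|F_j'|,\,|F_j''|\leq B:=Cr^{-2}.
\end{equation}
Here $F_j$ arises from $e^{i\xi_jx_j}$ by applying the one-dimensional versions of $e^{t\Delta_D}$ and $S$. We apply Hoeffding's inequality to the values and the first derivatives on a grid of mesh size $\eps^C$, which has at most $e^{CdL}$ points. The bounds on the derivatives extend the estimate from the grid to $Q$. So an average of polynomially many samples is sufficiently close to the expectation in $W^{1,\infty}$. It now suffices to approximate a single function \eqref{eq product} up to any given power of $\eps$.

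{\bf Step 2: Removing zeros.} Let $\eta\leq1/d$ be a power of $\eps$. The curve $F_j(I)\subset\mathbb C$ has length at most $2B$, so its $w$-neighborhood has area at most $CBw$ for $w\leq1$. For $w=c\eta^2/B$, this neighborhood does not cover the disk of radius $\eta$ about the origin. Hence there is $c_j$ with $|c_j|\leq\eta$ such that $G_j=F_j-c_j$ satisfies $w\leq|G_j|\leq1+1/d$. Replacing all $F_j$ by $G_j$ changes \eqref{eq product} by at most $Cd^2B\eta$ in $W^{1,\infty}$.

{\bf Step 3: The first layer.} Take the continuous branch of $\log G_j$ with the principal value at $x_j=0$. This function and its first two derivatives are polynomially bounded. We have to approximate $\Phi\circ z$, where
\[
z(x)=\sum_j\log G_j(x_j),\qquad\Phi(\zeta)=\Re\,e^{i\theta+\zeta},\qquad\Re z\leq1.
\]
Piecewise linear interpolation of each summand at polynomially many equidistant nodes gives $\tilde z$ such that $\|z-\tilde z\|_{W^{1,\infty}}$ is below any given power of $\eps$. The same is then true of $\|\Phi\circ z-\Phi\circ\tilde z\|_{W^{1,\infty}}$. The real and imaginary parts of $\tilde z$ are ReLU networks with one hidden layer.

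{\bf Step 4: The second layer.} The values of $\tilde z$ lie in a rectangle $D\subset\{\Re\zeta\leq2\}$ of polynomial size. Multiply $\Phi$ by a smooth cut-off which equals $1$ on $D$ and vanishes at distance $1$ from $D$. The product has universally bounded derivatives up to order four. On a surrounding square of polynomial side length $A$, its Fourier coefficients of index $n\in\mathbb Z^2\setminus\{0\}$ are thus at most $C(A/|n|)^4$. Truncation at $|n|\leq N$ causes an error of at most $CA^4/N$ in $W^{1,\infty}$. Each remaining term is a ridge function on $\mathbb C\cong\R^2$, and we interpolate its profile piecewise linearly.

This gives a shallow ReLU network $\tilde\Phi$ in two variables, of polynomial width, such that $\|\Phi-\tilde\Phi\|_{W^{1,\infty}(D)}$ is below any given power of $\eps$. Since the Lipschitz constant of $\tilde z$ is polynomial, $\tilde\Phi\circ\tilde z$ is the required approximation.
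\end{proof}

\section{Discussion: Boundary conditions, depth and dimension}\label{section discussion}

On the cube, data which are easy for shallow networks produce solutions which are superpolynomially harder, and Theorem \ref{theorem main} identifies the loss up to constants in the exponent. The cause is not the kink of the ReLU, since the problem $-\Delta u=1$ is equally hard. It is the interaction of the $2d$ faces: To evaluate the solution, a network has to account for the event that {\em none} of the coordinates of a Brownian path has reached the boundary.

{\bf Benchmarks.} It is suggested in \cite{Woj} that the Poisson equation on a rectangle may be too easy to reveal an advantage of deep networks. In high dimension, the same problem separates one hidden layer from two. We have not optimized $d_0$ or the other constants, so our proofs do not predict in which dimension this becomes visible numerically.

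{\bf Enforcing boundary values.} The cost of a shallow approximation depends strongly on how the boundary condition is measured. For the single neuron problem at accuracy $d^{-3}$, it is $d^{\Theta(\log d)}$ neurons in $H^1$ and $\exp(\Theta(\sqrt{d\log d}))$ neurons in the uniform norm. Exact boundary values require Barron norm at least $e^{cd}$. Ansatz functions in which the network is multiplied by a cut-off are not short sums of ridge functions, and our lower bounds do not apply to them.

{\bf Open questions.} Our results concern approximation and do not address whether training finds the networks constructed here. They also use the product structure of the cube. On the ball, Theorem \ref{theorem maximum} fails because $1-|x|^2\in\Rid_d$. It would be interesting to know which convex polytopes admit a maximum principle for shallow networks, and whether the upper bounds of Theorem \ref{theorem main} persist for operators with variable coefficients.

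\appendix

\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lemma sampling}]
Write $f=\E[a\,\sigma(w\cdot x+b)]$ with $|w|^2+b^2=1$ and $|a|\leq2B$, and let $h$ be the average of $m$ independent samples. Each sample is $2B$-Lipschitz and bounded by $2B\sqrt{d+1}$ on $Q$. By independence, $\E\|\nabla(f-h)\|_{L^2}^2\leq4B^2/m$. Choose an $\eps/(16B)$-net of $Q$ with at most $(2+C\sqrt d\,B/\eps)^d$ points. By Hoeffding's inequality, $|f-h|>\eps/4$ has probability at most $2\exp(-cm\eps^2/(dB^2))$ at each of them. If $m$ is a sufficiently large power of $2+dB/\eps$, then with positive probability both $\|\nabla(f-h)\|_{L^2}\leq\eps/2$ and $\|f-h\|_{L^\infty}\leq\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma polynomial}]
For $i=1,\dots,\ell$, let $n_i=\lceil\sqrt{d/i}\,\rceil$ and
\[
q_i(s)=T_{n_i}\Big(1-\frac si\Big(1-\cos\frac\pi{2n_i}\Big)\Big).
\]
Then $q_i(0)=1$ and $q_i(i)=0$. For $s\in[0,d]$, the argument lies in $[1-\pi^2/8,1]$, so $|q_i(s)|\leq1$. The degrees sum to at most $2\sqrt{d\ell}+\ell\leq3\sqrt{d\ell}$.

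Next let $n=\lceil2\sqrt{d/\ell}\,\rceil$. The Fej\'er kernel $(\sin n\theta)^2/(n\sin\theta)^2$ is a polynomial $q_0$ of degree $n-1$ in $s=d\sin^2\theta$. It satisfies $q_0(0)=1$ and $0\leq q_0(s)\leq\min\{1,d/(n^2s)\}$ on $(0,d]$. In particular $q_0\leq1/4$ on $[\ell,d]$. Since $\ell(n-1)\leq2\sqrt{d\ell}$, the polynomial $q=q_0^\ell\,q_1\cdots q_\ell$ has all required properties.
\end{proof}

\end{document}
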